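\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title[Dilations in the Nyman--Beurling problem]{Integer and real dilations in the Nyman--Beurling problem}
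\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gram matrix in B\'aez-Duarte's criterion for the Riemann hypothesis is a Hardy kernel matrix, and we compare it with its continuous counterpart. Without any hypothesis on the zeros of $\zeta$, we identify the closed span of the integer dilates of the fractional part, and we estimate the speed at which the distances $d_N$ approach their limit. This answers two questions of Balazard. Under the Riemann hypothesis and a moment condition on $1/\zeta'(\rho)$, we find the second term in the asymptotics of $d_N^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH=L^2((0,\infty),x^{-2}dx)$. We work with the following elements of $\cH$:
\begin{itemize}
\item the indicator function $\one$ of $[1,\infty)$;
\item the dilates $e_a(x)=\{x/a\}$, $a>0$, of the fractional part.
\end{itemize}
The Mellin transform $\wh f(s)=\int_0^\infty f(x)x^{-s-1}dx$, $s=\frac12+it$, maps $\cH$ unitarily onto $L^2(dt/2\pi)$, and
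$$
\wh\one(s)=\frac1s,\qquad \wh e_a(s)=-a^{-s}\frac{\zeta(s)}{s}.
$$
Set
$$
\cV_N=\Span\{e_1,\dots,e_N\},\qquad \cW_N=\overline{\Span}\{e_a:1\le a\le N\},
$$
$$
d_N=\dist(\one,\cV_N),\qquad D_N=\dist(\one,\cW_N).
$$
Let $\cV$ and $\cW$ be the closures of $\bigcup\cV_N$ and $\bigcup\cW_N$, and let $d_\infty=\lim d_N$. The Riemann hypothesis (RH) is equivalent to $\one\in\cW$ by the Nyman--Beurling theorem, and to $\one\in\cV$ by the theorem of B\'aez-Duarte \cite{BD}.

The inner products
$$
\jap{e_a,e_b}=\frac1{2\pi\sqrt{ab}}\int_{-\infty}^\infty\varphi(t)(a/b)^{-it}dt,
\qquad \varphi(t)=\frac{\abs{\zeta(\frac12+it)}^2}{\frac14+t^2},
$$
form a Hardy kernel with the symbol $\varphi$, in the terminology of Pushnitski \cite{P}. So $\cV_N$ corresponds to a Hardy kernel matrix and $\cW_N$ to a truncated Wiener--Hopf operator. In \cite{P} the spectra of these two objects are compared by factorising both through one $L^2$ space. Here we compare the ranges of the factors, and we prove that:
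\begin{itemize}
\item $\cV$ consists of all elements of $\cW$ that are step functions up to a linear term;
\item $d_N^2-d_\infty^2=O((\log\log N)^{-2})$;
\item under RH and a condition on $\zeta'(\rho)$, both $d_N^2$ and $D_N^2$ have two-term asymptotics, and the second terms differ by an explicit constant times $(\log N)^{-2}$.
\end{itemize}
The first two statements are unconditional.

Let us recall the background. Bercovici and Foias \cite{BF} described the closed span of the real dilates without assuming RH; see \eqref{eq:W} below. For integer dilates a description was available under RH \cite{BD,Bag}. Balazard \cite{Bal} asked whether the Bercovici--Foias theorem has a discrete analogue. He also asked for any unconditional estimate of the speed at which the projections of $\one$ onto $\cV_N$ converge.

Write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta$. B\'aez-Duarte, Balazard, Landreau and Saias \cite{BBLS} proved a lower bound of order $1/\log N$ for $D_N^2$, and Burnol \cite{Bu1} refined it. Under RH, Balazard and de Roton \cite{BR} proved that $d_N^2\le(\log N)^{-1/2+o(1)}$. Bettin, Conrey and Farmer \cite{BCF} obtained the leading term of $d_N^2$, assuming RH and
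\begin{equation}\label{eq:BCF}
\sum_{\abs{\gamma}\le T}\abs{\zeta'(\rho)}^{-2}\ll T^{3/2-\delta}\quad\text{for some }\delta>0.
\end{equation}
We know of no earlier result on the second term. Further references are given in Section~\ref{sec.ex}.

\section{Main results}

Two closed subspaces $\cD\subset\cC$ of $\cH$ appear in the statements.
\begin{itemize}
\item $\cC$ consists of the functions that are equal to $cx$ on $(0,1)$, for some constant $c$.
\item $\cD$ consists of the $f\in\cC$ for which $f(x)-cx$ is constant on each interval $[n,n+1)$, $n\in\mathbb N$.
\end{itemize}
Clearly $\cW\subset\cC$, $\cV\subset\cD$ and $\one\in\cD$. For $f\in\cC$ the function
$$
\wh f(s)=\frac{c}{1-s}+\int_1^\infty f(x)x^{-s-1}dx
$$
is meromorphic in $\Re s>\frac12$. In this notation, the Bercovici--Foias theorem reads
\begin{equation}\label{eq:W}
\cW=\{f\in\cC:\ \wh f/\zeta\text{ is holomorphic in }\Re s>\tfrac12\}.
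\end{equation}
Thus $\cV\subset\cD\cap\cW$. Our first theorem says that there are no other constraints on $\cV$.

\begin{theorem}\label{thm1}
A function $f\in\cD$ belongs to $\cV$ if and only if $\wh f/\zeta$ is holomorphic in $\Re s>\frac12$. In other words, $\cV=\cD\cap\cW$.
\end{theorem}

Next, $d_N^2-d_\infty^2$ is the squared distance between the projections of $\one$ onto $\cV$ and onto $\cV_N$.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for all $N\ge3$,
$$
0\le d_N^2-d_\infty^2\le C(\log\log N)^{-2}.
$$
\end{theorem}

\begin{remark*}
1. If RH is true, both statements are known, and \cite{BR} gives a much better rate. The point is that they hold without RH.

2. By Theorem~\ref{thm1}, $\cD\ominus\cV$ is the closed span of the vectors representing the functionals $f\mapsto\wh f^{(j)}(\rho)$, where $\beta>\frac12$ and $j$ is less than the multiplicity of $\rho$. These functionals are linearly independent on $\cD$, because $s\wh f(s)$ can be any Dirichlet polynomial. So $\dim(\cD\ominus\cV)$ equals the number of zeros in $\Re s>\frac12$, counted with multiplicity. See \cite{CMNS} for earlier work on this orthogonal complement.
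\end{remark*}

For the last theorem we assume that
\begin{equation}\label{eq:H}
\text{RH holds, all zeros are simple, and }\ \sum_\rho\frac{\abs{\rho}^{\delta-2}}{\abs{\zeta'(\rho)}^{2}}<\infty\ \text{ for some }\delta>0.
\end{equation}
The last condition is weaker than \eqref{eq:BCF}, since it allows the exponent $2$ in place of $3/2$. Write $\zeta(s)=\chi(s)\zeta(1-s)$, let $\gamma_0$ be Euler's constant, and set
$$
S=\sum_\rho\frac1{\rho^2},\qquad S_2=\sum_\rho\frac1{\abs{\rho}^2}=2+\gamma_0-\log4\pi,\qquad S_4=\sum_\rho\frac1{\abs{\rho}^4},
$$
$$
\lambda=S^2+\tfrac12S_2^2+\tfrac32S_4-\sum_\rho\frac{1}{\abs{\rho}^2}\frac{\chi'(\rho)}{\chi(\rho)},
$$
$$
\Psi(u)=\sum_{\rho\ne\rho'}\frac{c_\rho\overline{c_{\rho'}}\,e^{i(\gamma-\gamma')u}}{i(\gamma-\gamma')},
\qquad c_\rho=\frac{\rho}{(1-\rho)^2\chi(\rho)}.
$$
Finally, define $r\in\cC$ and $\kappa>0$ by
$$
r(x)=\begin{cases}(1-S)x,&0<x<1,\\ \log2\pi+\frac12\log(1-x^{-2}),&x>1,\end{cases}
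\qquad \kappa=\dist(r,\cD)^2.
$$

\begin{theorem}\label{thm3}
Assume \eqref{eq:H}. Then the series for $\Psi$ converges absolutely, and as $N\to\infty$,
\begin{align}
D_N^2&=\frac{S_2}{\log N}-\frac{\lambda+\Psi(\log N)+o(1)}{(\log N)^2},\label{eq:DN}\\
d_N^2&=\frac{S_2}{\log N}-\frac{\lambda-\kappa+\Psi(\log N)+o(1)}{(\log N)^2}.\label{eq:dN}
\end{align}
\end{theorem}

\begin{remark*}
1. The function $\Psi$ is real and almost periodic, with mean zero. If the positive ordinates are linearly independent over $\mathbb Q$, each frequency $2\gamma$ occurs in it exactly once. In that case $\Psi\not\equiv0$, so the second term oscillates.

2. The restriction to integer dilations costs $(\kappa+o(1))(\log N)^{-2}$ and does not affect the oscillating term.

3. Rough numerical evaluation, not used in the proofs, gives $\lambda\approx0.10$ and $\kappa\approx0.09$. So these two constants nearly cancel in \eqref{eq:dN}. This is consistent with the good agreement between the leading term and the computations in \cite{BBLS,LR}.
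\end{remark*}

\section{Examples}\label{sec.ex}

\begin{example}
Suppose RH holds. Then Theorem~\ref{thm1} gives $\cV=\cD$, which is B\'aez-Duarte's theorem in the form given by Bagchi \cite{Bag}. Our proof uses no estimates for partial sums of the M\"obius function.
\end{example}

\begin{example}
Suppose $\zeta$ has finitely many zeros $\rho_1,\dots,\rho_n$ in $\Re s>\frac12$, all simple. A situation of this kind was studied by Maier and Rassias \cite{MR}. Let $y_j\in\cD$ represent the functional $f\mapsto\wh f(\rho_j)$. Then Theorem~\ref{thm1} gives
$$
d_\infty^2=\jap{M^{-1}b,b}_{\mathbb C^n},\qquad M_{jk}=\jap{y_k,y_j},\quad b_j=1/\rho_j.
$$
The inequality $\ge$ here is elementary; the equality is new.
\end{example}

\begin{example}\label{ex.BCF}
Assume \eqref{eq:H} and put $L=\log N$. The approximation used in \cite{BCF} is
\begin{equation}\label{eq:g}
g_N=\one+\sum_{n\le N}\mu(n)\Bigl(1-\frac{\log n}{L}\Bigr)e_n.
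\end{equation}
It is optimal to leading order, although, as noted in \cite{BCF}, the graphs in \cite{LR} suggest otherwise. The reason lies in the next order. Let $p$ be the projection of $r$ onto $\cD$. We shall see that
\begin{equation}\label{eq:excess}
\liminf_{N\to\infty}L^2(\norm{g_N}^2-d_N^2)\ge\norm{p}^2.
\end{equation}
Here $\norm{p}^2\approx3.5$, while $S_2\approx0.046$.

Further, let $a_{n,N}$ be the optimal coefficients, so that $d_N=\norm{\one+\sum_{n\le N}a_{n,N}e_n}$. Under RH, $a_{n,N}\to\mu(n)$; see Weingartner \cite{W}. If $J_m$ is the jump of $p$ at $m$, we obtain for each fixed $n$
\begin{equation}\label{eq:coef}
a_{n,N}=\mu(n)+\frac1L\Bigl(\sum_{m\mid n}\mu(n/m)J_m-\mu(n)\log n+o(1)\Bigr).
\end{equation}
\end{example}

\section{Key notation and the outline of the proof}

We write $s=\sigma+it$, $\tau=\abs{t}+2$ and $L=\log N$. The orthogonal projection onto a subspace $\mathcal X$ is $P_{\mathcal X}$, and $P^\perp_{\mathcal X}=I-P_{\mathcal X}$. The Hardy spaces of the half-planes $\sigma>\frac12$ and $\sigma<\frac12$ are $H^2_+$ and $H^2_-$. Following \cite{Bu1}, we use the functions
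$$
Z(s)=\frac{(s-1)\zeta(s)}{s^2},\qquad V(s)=\frac s{s-1},\qquad U(s)=\chi(s)\frac{(1-s)^2}{s^2}.
$$
They satisfy
\begin{equation}\label{eq:UV}
\zeta(s)/s=V(s)Z(s)=-U(s)Z(1-s).
\end{equation}
On the critical line $\abs{U}=\abs{V}=1$. For $\frac14\le\sigma\le\frac34$ we have $\abs{U(s)}\asymp\tau^{1/2-\sigma}$.

We need the following classical facts; see \cite[Chapters V, IX, XIV]{T} and \cite{MV}.
\begin{itemize}
\item[(a)] Weyl's bound, in the form $\zeta(\frac12+it)\ll\tau^{0.17}$. In particular, $Z(s)\ll\abs{s}^{-3/4}$ for $\sigma\ge\frac12$.
\item[(b)] There are $O(\log\tau)$ zeros with $\abs{\gamma-t}\le1$, and for $\frac12\le\sigma\le2$,
$$Z'(s)/Z(s)=\sum_{\abs{\gamma-t}\le1}(s-\rho)^{-1}+O(\log\tau).$$
\item[(c)] $\int_{-T}^T\abs{\sum_{n\le M}b_nn^{-it}}^2dt\ll(T+M)\sum_{n\le M}\abs{b_n}^2$.
\item[(d)] Under RH, $\zeta(\frac12+it)\ll_\eps\tau^\eps$, and likewise for the derivatives of $\zeta$. Also, there are heights $T\to\infty$ with $1/\zeta(\sigma\pm iT)\ll T$ uniformly for $-1\le\sigma\le2$.
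\end{itemize}

The map $f\mapsto\wh f/V$ is unitary from $\cC$ onto $H^2_+$. The function $Z\in H^2_+$ is analytic across the critical line and $Z(\sigma)\sim1/\sigma$ as $\sigma\to\infty$. So it has no singular inner factor, and
$$
Z=\Theta Y,
$$
where $Y$ is outer and $\Theta$ is the Blaschke product over the zeros with $\beta>\frac12$. By the Beurling--Lax theorem, the Mellin image of $\cW$ is $V\Theta H^2_+$. This is \eqref{eq:W}.

The factorisation in \cite{P} is through the operators
$$
A_N^*\alpha=\sum_{n\le N}\alpha_ne_n,\qquad B_N^*h=\int_1^Nh(a)e_a\,da.
$$
The Hardy kernel matrix is $A_NA_N^*$ and the Wiener--Hopf operator is $B_NB_N^*$. The idea of \cite{P} is to compare $A_N^*A_N$ and $B_N^*B_N$, which act in the same space. Their difference converges as $N\to\infty$, because $\sqrt n\,e_n$ is close to $\sqrt a\,e_a$ when $n$ is large and $\abs{a-n}\le1$. Thus discreteness is felt only at the lower end of $[1,N]$.

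A similar picture holds for the projections onto the closed ranges $\cV_N$ and $\cW_N$ of $A_N^*$ and $B_N^*$. Theorem~\ref{thm1} describes the lower end. Lemma~\ref{lma.edge} says that the two spaces cannot be told apart at the upper end. To prove Theorem~\ref{thm3}, we split $Lg_N$ into a vector orthogonal to $\cW_N$ and two bounded vectors, one attached to each end.

For Theorems~\ref{thm1} and \ref{thm2} we use the functions $f_z$ given by
\begin{equation}\label{eq:fz}
\wh f_z(s)=\frac{\zeta(s)}{s}\,\Phi(s+z),\qquad \Phi(s)=\frac{s\wh f(s)}{\zeta(s)},\qquad \Re z>0.
\end{equation}
For $f=\one$ and real $z$, this shift is due to B\'aez-Duarte \cite{BD}. The use of the Hadamard product to estimate it under RH is due to Burnol \cite{Bu2}; see also \cite{BR}.

A shift by $a$ loses a factor $\tau^{a/2}$. We show that for $f\in\cD\cap\cW$ it also gains a factor $\tau^{-0.55a}$. This step needs an exponent smaller than $1/4$ in (a). As a result, $f_z$ is bounded for complex $z$ near the positive axis. For large $z$ it obviously lies in $\cV$, and analytic continuation in $z$ does the rest.

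\section{Proof of Theorems~\ref{thm1} and \ref{thm2}}

In this section RH is not assumed, and all constants are absolute. We fix $f\in\cD\cap\cW$ and set
$$
F(s)=s\wh f(s),\qquad G=\frac{\wh f}{V\Theta}.
$$
Then $G\in H^2_+$, $\norm{G}=\norm{f}$, and by \eqref{eq:UV} we have $\Phi=F/\zeta=G/Y$.

Let $u_n$ be the jump of $f$ at $n$. Then $\sum\abs{u_n}^2n^{-2}\ll\norm{f}^2$, and $F(s)=\sum u_nn^{-s}$ converges absolutely for $\sigma>\frac32$. Hence
\begin{equation}\label{eq:alpha}
\Phi(s)=\sum_{n=1}^\infty\alpha_nn^{-s}\ \text{ absolutely for }\sigma>\tfrac32,\qquad \sum_{n=1}^\infty\abs{\alpha_n}n^{-2}\ll\norm{f}.
\end{equation}

\begin{lemma}\label{lma.mean}
For $\sigma\ge1.05$ and $T\ge1$ we have $\int_{-T}^T\abs{F(\sigma+it)}^2dt\ll T\norm{f}^2$.
\end{lemma}

\begin{proof}
For $\sigma\ge2$ we have $F(s)\ll\norm{f}$, so let $\sigma\le2$. If $f=cx$ on $(0,1)$, then $\abs{c}\le\norm{f}$. Since $\zeta$ is bounded for $\sigma\ge1.05$, we may subtract $ce_1$ and assume that $f$ is a step function.

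Let $M=\lceil T\rceil$ and write $f=f'+f''$, where $f'$ is the part supported on $[1,M)$. We treat $f'$ as a sum and $f''$ as an integral. We have $s\wh{f'}(s)=\sum_{n\le M}u_n'n^{-s}$ with $\sum\abs{u'_n}^2n^{-2}\ll\norm{f}^2$. By (c), this term contributes $O(T\norm{f}^2)$. By Plancherel's theorem,
$$
\int_{-T}^T\abs{s\wh{f''}(s)}^2dt\ll T^2\int_M^\infty\abs{f(x)}^2x^{-2\sigma-1}dx\le T^2M^{-1}\norm{f}^2.\qedhere
$$
\end{proof}

\begin{lemma}\label{lma.gain}
For $0<a\le0.55$,
$$
\frac1{2\pi}\int_{-\infty}^\infty\abs{G(\tfrac12+a+it)}^2\tau^{1.1a}dt\le e^{Ca}\norm{f}^2.
$$
\end{lemma}

\begin{proof}
By (a), the outer function $s^{0.83}Y(s)$ has bounded boundary values, so it is bounded. On the line $\sigma=1.05$ we have $\abs{Z}\gg\tau^{-1}$. Therefore, on this line,
$$
\abs{1/\Theta}=\abs{Y/Z}\ll\tau^{0.17},\qquad \abs{G}\ll\tau^{-0.83}\abs{F}.
$$
In the strip $\frac12\le\sigma\le1.05$, consider the holomorphic function
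$$
m(s)=\bigl(\Gamma(1+\tfrac s2)/\Gamma(\tfrac32-\tfrac s2)\bigr)^{0.55}.
$$
It is unimodular on the critical line, and $\partial_\sigma\log\abs{m}=0.55\log\tau+O(1)$ by Stirling's formula. So $\abs{m(\frac12+a+it)}=\tau^{0.55a}e^{O(a)}$.

Let $I(\sigma)$ be the norm of $Gm$ in $L^2(dt/2\pi)$ on the line $\Re s=\sigma$. Then $I(\frac12)=\norm{f}$. On $\sigma=1.05$ we have $\abs{Gm}^2\ll\tau^{-1.055}\abs{F}^2$, so $I(1.05)\ll\norm{f}$ by Lemma~\ref{lma.mean}.

For $\eps>0$, the function $G(s)m(s)e^{\eps(s-1/2)^2}$ belongs to the Hardy space $H^2$ of the strip. Hence its $L^2$ norms on vertical lines are logarithmically convex in $\sigma$. Letting $\eps\to0$, we obtain $I(\frac12+a)\le C^{a/0.55}\norm{f}$.
\end{proof}

\begin{lemma}\label{lma.loss}
There is $c_0\in(0,1)$ such that for $s=\frac12+it$ and $z=a+iy$, with $0<a\le0.55$ and $\abs{y}\le c_0a^{3/2}$,
$$
\abs{Y(s)}\le e^{Ca}\tau^{0.55a}\abs{Y(s+z)}.
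$$
\end{lemma}

\begin{proof}
Put $\wt\rho=\rho$ if $\beta\le\frac12$ and $\wt\rho=1-\overline\rho$ if $\beta>\frac12$. Then $\Re\wt\rho\le\frac12$. By the Hadamard product, for $\Re w\ge\frac12$,
\begin{equation}\label{eq:Had}
\abs{Y(w)}=\Bigl|\frac{\pi^{w/2}}{w^3\Gamma(w/2)}\Bigr|\lim_{T\to\infty}\prod_{\abs{\gamma}\le T}\frac{\abs{w-\wt\rho}}{\abs{\rho}}.
\end{equation}
Write $Y=\Pi Q$, where $\Pi(w)=\prod_{\abs{\gamma-t}\le2}(w-\wt\rho)$. The degree of $\Pi$ is $O(\log\tau)$.

If $\Re v\ge0$, then $1/(v+z)$ lies in the closed disc with centre and radius both equal to $1/(2a)$. It follows that $\abs{v/(v+z)}=\abs{1-z/(v+z)}\le\abs{z}/a$. Taking $v=s-\wt\rho$, we find
$$
\abs{\Pi(s)}\le(1+y^2/a^2)^{C\log\tau}\abs{\Pi(s+z)}\le\tau^{Cy^2/a^2}\abs{\Pi(s+z)}.
$$

Next, $\abs{s-\wt\rho}\le\abs{s+a-\wt\rho}$ for every zero. So \eqref{eq:Had} and Stirling's formula give
$$
\abs{Q(s)}\le e^{Ca}\tau^{a/2}\abs{Q(s+a)}.
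$$

Finally, $\Theta'/\Theta(w)=\sum_{\beta>1/2}\bigl((w-\rho)^{-1}-(w-\wt\rho)^{-1}\bigr)$. Let $\frac12\le\Re w\le2$ and $\abs{\Im w-t}\le1$. The terms of this series with $\abs{\gamma-t}>2$ are $O(\abs{\gamma-t}^{-2})$, and so their sum is $O(\log\tau)$. Together with (b), this gives $Q'/Q(w)\ll\log\tau$. Therefore
$$
\abs{Q(s+a)}\le\tau^{C\abs{y}}\abs{Q(s+z)}.
$$
The total exponent of $\tau$ is at most $a/2+C(c_0^2+c_0)a$. This is at most $0.55a$ if $c_0$ is small.
\end{proof}

Consider the domain
$$
\Omega=\{z=a+iy:\ a>0,\ \abs{y}<c_0\min(a,1)^{3/2}\}.
$$

\begin{lemma}\label{lma.family}
Let $f_z$ be defined by \eqref{eq:fz}. Then:
\begin{itemize}
\item[(i)] $\norm{f_z}\ll\norm{f}$ for $z\in\Omega$, and $\norm{f_a}\le e^{Ca}\norm{f}$ for $0<a\le0.55$;
\item[(ii)] $\jap{f_z,h}$ is holomorphic in $\Omega$ for every $h\in\cH$;
\item[(iii)] $f_z=-\sum_n\alpha_nn^{-z}e_n$ for $\Re z>1$, and the series converges in $\cH$;
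\item[(iv)] $f_a\to f$ weakly as $a\to0+$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On the critical line $\abs{\zeta(s)/s}=\abs{Y(s)}$, and so
$$
\abs{\wh f_z(s)}=\abs{Y(s)/Y(s+z)}\,\abs{G(s+z)}.
$$
For $a\le0.55$, apply Lemmas~\ref{lma.loss} and \ref{lma.gain}; the shift $t\mapsto t+y$ changes $\tau$ at most by a factor of $2$. For $a\ge0.55$, the function $1/\zeta(s+z)$ is bounded. Hence $\abs{\wh f_z(s)}\ll\tau^{-0.83}\abs{F(s+z)}$, and Lemma~\ref{lma.mean} applies.

(ii) Since $\Phi$ is holomorphic for $\sigma>\frac12$, this is clear when $\wh h$ has compact support. The general case follows from (i) by uniform approximation.

(iii) This follows from \eqref{eq:alpha}, because $\norm{e_n}=n^{-1/2}\norm{e_1}$.

(iv) We have $\wh f_a\to\wh f$ almost everywhere on the critical line, and the norms are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $f\in\cD\cap\cW$ and $h\perp\cV$. By Lemma~\ref{lma.family}(iii), $\jap{f_z,h}=0$ for $\Re z>1$. By (ii), the same holds throughout $\Omega$, so
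\begin{equation}\label{eq:inV}
f_z\in\cV,\qquad z\in\Omega.
\end{equation}
By (iv), $\jap{f,h}=0$. Thus $f\in\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $f=P_\cV\one$, so that $\norm{f}\le1$ and $d_N^2-d_\infty^2=\dist(f,\cV_N)^2$. We may assume that $N$ is large.

First we show that $f_a$ is close to $f$. Direct integration gives $\jap{e_n,\one}=(\log n+1-\gamma_0)/n$. By Lemma~\ref{lma.family}(iii) and analytic continuation,
$$
\jap{f_z,\one}=\Phi'(1+z)-(1-\gamma_0)\Phi(1+z),\qquad z\in\Omega.
$$
On the disc $\abs{s-1}\le\frac14$ we have $\abs{Y}\ge\abs{Z}\gg1$ and $\abs{G}\ll1$, so $\Phi\ll1$ there. Using \eqref{eq:inV} and Lemma~\ref{lma.family}(iv), we get for $0<a\le\frac18$
$$
\jap{f_a,f}=\jap{f_a,\one}=\jap{f,\one}+O(a)=\norm{f}^2+O(a).
$$
Also, $\norm{f_a}^2\le\norm{f}^2+O(a)$ by Lemma~\ref{lma.family}(i). Therefore
\begin{equation}\label{eq:close}
\norm{f_a-f}^2\ll a.
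\end{equation}

Next we show that $f_a$ is close to $\cV_N$. Let $h\perp\cV_N$, $\norm{h}=1$, and put $\phi(z)=\jap{f_z,h}/C$. If $C$ is large enough, then $\abs{\phi}\le1$ in $\Omega$. By \eqref{eq:alpha} and Lemma~\ref{lma.family}(iii), we may also arrange that $\abs{\phi}\le N^{-1/2}$ for $\Re z\ge2$.

Let $\ell(x)=c_1\min(x,1)^{3/2}$, where $c_1$ is so small that the disc $\abs{z-x}\le4\ell(x)$ lies in $\Omega$ for all $x>0$. Define
$$
x_0=3,\qquad x_{k+1}=x_k-\ell(x_k),\qquad M_k=\max_{\abs{z-x_k}\le\ell(x_k)}\abs{\phi(z)}.
$$
The $(k+1)$st disc lies in $\abs{z-x_k}\le2\ell(x_k)$. So the three circles theorem gives $M_{k+1}\le M_k^{1/2}$, and hence $M_k\le\exp(-2^{-k-1}L)$. Once $x_k\le1$, we have $x_{k+1}^{-1/2}\ge x_k^{-1/2}+c_1/2$. Thus $x_k\ll k^{-2}$.

Choose $k=\lfloor\log L\rfloor$ and $a=x_k$. Since $h$ was arbitrary,
$$
\dist(f_a,\cV_N)\ll\exp(-\tfrac12L^{1-\log2}),\qquad a\ll(\log L)^{-2}.
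$$
Together with \eqref{eq:close}, this proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

Now we assume \eqref{eq:H}, and we identify elements of $\cH$ with their Mellin transforms. We have $\Theta=1$, so $\cW=\cC$, and $\cV=\cD$ by Theorem~\ref{thm1}. Hence
\begin{equation}\label{eq:lower}
P_{\cW_N}\to P_\cC,\qquad P_{\cV_N}\to P_\cD\qquad\text{strongly.}
\end{equation}
To describe the upper end, let $\cR=\overline{\Span}\{e_a:0<a\le1\}$. By \eqref{eq:UV} and the Beurling--Lax theorem, $\cR=UH^2_-$. Let $\Delta_N$ be the unitary operator of multiplication by $N^{1/2-s}$. Then $\Delta_Ne_a=\sqrt N\,e_{Na}$.

\begin{lemma}\label{lma.edge}
We have $\dist(\Delta_Nq,\cV_N)\to0$, uniformly for $q$ in any compact subset of $\cR$.
\end{lemma}

\begin{proof}
The operators $P_{\cV_N}^\perp\Delta_N$ are contractions, so it suffices to consider $q=e_a$, $0<a\le1$. Let $n=\lceil Na\rceil\le N$. Then
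$$
\norm{\Delta_Ne_a-\sqrt N\,e_n}^2=\norm{e_a-e_{n/N}}^2=\frac1{2\pi}\int_{-\infty}^\infty\varphi(t)\abs{a^{-s}-(n/N)^{-s}}^2dt,
$$
which tends to zero by dominated convergence.
\end{proof}

For each zero $\rho$, define
\begin{align*}
k_\rho(s)&=\frac1{s-\rho}\Bigl(\frac{V(s)}{V(\rho)}-N^{\rho-s}\frac{U(s)}{U(\rho)}\Bigr),\\
q_\rho(s)&=\frac{\zeta(s)}{s\zeta'(\rho)(s-\rho)^2}-\frac{U(s)}{\rho U(\rho)(s-\rho)}.
\end{align*}
Both functions are regular at $\rho$. The $k_\rho$ are a variant of the vectors introduced in \cite{BBLS,Bu1} to prove lower bounds. Set
$$
v_N=\sum_\rho\frac{k_\rho}{\rho},\qquad q(u)=\sum_\rho e^{i\gamma u}q_\rho,\qquad \omega(y)=\frac{\log(2+\abs{y})}{1+\abs{y}}.
$$
We shall use the bound
\begin{equation}\label{eq:conv}
\int_{-\infty}^\infty\frac{dt}{(1+\abs{t-\gamma})(1+\abs{t-\gamma'})}\ll\omega(\gamma-\gamma').
\end{equation}
By (b) and H\"older's inequality, $\sum_{\rho'}\omega(\gamma-\gamma')\abs{\rho'}^{-\eps}\ll_\eps1$ uniformly in $\gamma$. The Schur test then gives, for any $b_\rho\ge0$,
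\begin{equation}\label{eq:Schur}
\sum_{\rho,\rho'}b_\rho b_{\rho'}\,\omega(\gamma-\gamma')\ll_\eps\sum_\rho b_\rho^2\abs{\rho}^\eps.
\end{equation}

\begin{lemma}\label{lma.series}
The series for $v_N$ and $q(u)$ converge in $\cH$, the second one uniformly in $u\in\mathbb R$. The set $\{q(u):u\in\mathbb R\}$ is relatively compact in $\cR$. Moreover,
\begin{equation}\label{eq:abs}
\sum_{\rho\ne\rho'}\frac1{\abs{\rho\rho'}\abs{\gamma-\gamma'}}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
For every $\eps>0$ we have, on the critical line,
$$
\frac{\abs{k_\rho(s)}}{\abs{\rho}}\ll_{N,\eps}\frac{\abs{\rho}^{\eps-1}}{1+\abs{t-\gamma}},\qquad
\abs{q_\rho(s)}\ll_\eps\frac{\abs{\rho}^{\eps-1}(1+\abs{\zeta'(\rho)}^{-1})}{1+\abs{t-\gamma}}.
$$
Indeed, let $\eps$ be small. For $\abs{t-\gamma}\ge\eps/2$, use (d) and $\abs{\rho}\ll\abs{s}(1+\abs{t-\gamma})$. For $\abs{t-\gamma}\le\eps/2$, use the maximum principle in the disc $\abs{s-\rho}\le\eps/2$, where $\zeta$ and $U$ are $O(\abs{\rho}^{\eps})$. The convergence now follows from \eqref{eq:conv}, \eqref{eq:Schur} and \eqref{eq:H}, if $3\eps<\min(\delta,1)$.

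By \eqref{eq:UV}, the function $q_\rho/U$ is holomorphic for $\sigma\le\frac12$ and is $O(1/\abs{s})$ there. So $q_\rho\in UH^2_-=\cR$. The uniform convergence implies the relative compactness.

In \eqref{eq:abs}, the terms with $\abs{\gamma-\gamma'}\ge1$ are covered by \eqref{eq:Schur}. If $0<\abs{\gamma-\gamma'}<1$, then Taylor's formula and (d) give $\abs{\zeta'(\rho)}\ll\abs{\gamma-\gamma'}\abs{\rho}^\eps$. By (b), these terms contribute $O(\sum_\rho\abs{\rho}^{2\eps-2}\abs{\zeta'(\rho)}^{-1})$. This is finite by \eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lma.v}
We have $v_N\perp\cW_N$ and
$$
\jap{\one,v_N}=S_2+O(N^{-1/4}),\qquad \norm{v_N}^2=S_2L+\lambda+\Psi(L)+O(N^{-1/4}).
$$
\end{lemma}

\begin{proof}
On the critical line, $\overline{k_\rho}$ coincides with
$$
k_\rho^*(s)=\frac1{\rho-s}\Bigl(\frac{V(\rho)}{V(s)}-N^{s-\rho}\frac{U(\rho)}{U(s)}\Bigr),
$$
which is holomorphic for $0<\sigma<1$. Thus $\jap{h,k_\rho}=\frac1{2\pi i}\int_{(1/2)}h(s)k_\rho^*(s)ds$.

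Let $1\le a\le N$. By \eqref{eq:UV},
$$
\wh e_a(s)k_\rho^*(s)=V(\rho)\frac{a^{-s}Z(s)}{s-\rho}+U(\rho)N^{-\rho}\frac{(N/a)^sZ(1-s)}{s-\rho}.
$$
The first term is holomorphic and $O(\abs{s}^{-7/4})$ for $\sigma\ge\frac12$. The second term has these properties for $\sigma\le\frac12$. Both integrals therefore vanish, and $k_\rho\perp\cW_N$.

To compute $\jap{\one,k_\rho}$, move the line of integration to $\sigma=\frac14$. The term containing $V$ gives $1/\rho$, by the residue at $\rho$. The term containing $U$ is
$$
\ll N^{-1/4}\int_{-\infty}^\infty\tau^{-5/4}(1+\abs{t-\gamma})^{-1}dt\ll N^{-1/4}\abs{\rho}^{-1}.
$$
Summing over $\rho$ gives the formula for $\jap{\one,v_N}$.

To compute $\jap{k_{\rho'},k_\rho}$, move the line to $\sigma=\frac34$ and expand:
$$
k_{\rho'}(s)k_\rho^*(s)=\frac{E(s)+E_1(s)-E_0}{(s-\rho)(s-\rho')}.
$$
Here $E_0$ does not depend on $s$, and
$$
E(s)=N^{s-\rho}\frac{V(s)U(\rho)}{U(s)V(\rho')},\qquad E_1(s)=N^{\rho'-s}\frac{U(s)V(\rho)}{V(s)U(\rho')}.
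$$
The term with $E_0$ integrates to zero. By \eqref{eq:conv}, the term with $E_1$ contributes $O(N^{-1/4}\omega(\gamma-\gamma'))$. In the term with $E$ we move the line to $\sigma=\frac14$, where the same bound holds. The residues at $\rho$ and $\rho'$ add up to $k_{\rho'}(\rho)$, also when $\rho=\rho'$. So, by \eqref{eq:Schur},
\begin{equation}\label{eq:gram}
\norm{v_N}^2=\sum_{\rho,\rho'}\frac{k_{\rho'}(\rho)}{\rho'\,\overline\rho}+O(N^{-1/4}).
\end{equation}
The double series converges absolutely by \eqref{eq:abs}. On the diagonal,
$$
k_\rho(\rho)=L+\frac{V'}{V}(\rho)-\frac{U'}{U}(\rho)=L-\frac{\chi'}{\chi}(\rho)+\frac3{\abs{\rho}^2}.
$$
Off the diagonal, the terms containing $U$ add up to $\Psi(L)$, because $c_\rho=1/(\rho U(\rho))$. For the terms containing $V$, we use the identity
\begin{equation}\label{eq:Vid}
\frac{V(s)}{V(\rho')(s-\rho')}=\frac1{s-\rho'}+\frac1{(1-s)\rho'}
\end{equation}
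at $s=\rho$. Symmetrising in $\rho$ and $\rho'$, we find
$$
\sum_{\rho\ne\rho'}\frac1{\rho'\,\overline\rho\,(\rho-\rho')}=\frac12\sum_{\rho\ne\rho'}\frac1{\abs{\rho\rho'}^2}=\frac{S_2^2-S_4}2,
\qquad \sum_{\rho\ne\rho'}\frac1{(\rho'\,\overline\rho)^2}=S^2-S_4.
$$
Substitution into \eqref{eq:gram} completes the proof.
\end{proof}

\begin{lemma}\label{lma.split}
For $g_N$ defined by \eqref{eq:g}, we have in the norm of $\cH$
$$
Lg_N=v_N+r-\Delta_Nq(L)+O(N^{-3/2}).
$$
\end{lemma}

\begin{proof}
We start from the explicit formula used in \cite{BCF}. For $s$ on the critical line with $\zeta(s)\ne0$,
$$
\sum_{n\le N}\frac{\mu(n)}{n^s}\log\frac Nn=\frac1{2\pi i}\int_{(2)}\frac{N^{w-s}}{\zeta(w)(w-s)^2}dw.
$$
Move the line to $\Re w=-1$, using the heights from (d). On the new line $1/\zeta$ is bounded, so the integral is $O(N^{-3/2})$ uniformly in $t$. The residue at $w=s$ is $L/\zeta(s)-\zeta'(s)/\zeta(s)^2$. The sum of the residues at the zeros converges absolutely by \eqref{eq:H}. We obtain
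\begin{equation}\label{eq:expl}
L\wh g_N(s)=\frac{\zeta'(s)}{s\zeta(s)}-\sum_\rho\frac{N^{\rho-s}\zeta(s)}{s\zeta'(\rho)(s-\rho)^2}+O(N^{-3/2}\abs{Z(s)}).
\end{equation}
The Hadamard product gives
$$
\frac{\zeta'(s)}{s\zeta(s)}=\frac{\log2\pi}s+\frac1{1-s}+\sum_\rho\frac1{\rho(s-\rho)}-\sum_{n=1}^\infty\frac1{2n(s+2n)}.
$$
Combining this with \eqref{eq:Vid}, we get
$$
\frac{\zeta'(s)}{s\zeta(s)}-\sum_\rho\frac{V(s)}{\rho V(\rho)(s-\rho)}=\frac{\log2\pi}s+\frac{1-S}{1-s}-\sum_{n=1}^\infty\frac1{2n(s+2n)}=\wh r(s).
$$
Now subtract $v_N$ from \eqref{eq:expl}. The terms containing $N^{\rho-s}$ combine into $-\sum_\rho N^{\rho-s}q_\rho(s)$, which is $-\Delta_Nq(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The series for $\Psi$ converges absolutely by \eqref{eq:abs}, since $\abs{c_\rho}=1/\abs{\rho}$.

Recall that $g_N-\one\in\cV_N\subset\cW_N$ and $v_N\perp\cW_N$. Apply $P^\perp_{\cW_N}$ and $P^\perp_{\cV_N}$ to the identity of Lemma~\ref{lma.split}. By Lemmas~\ref{lma.edge} and \ref{lma.series}, the term $\Delta_Nq(L)$ contributes $o(1)$ in both cases. By \eqref{eq:lower}, and since $r\in\cC$, we obtain
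\begin{equation}\label{eq:final}
LP^\perp_{\cW_N}\one=v_N+o(1),\qquad LP^\perp_{\cV_N}\one=v_N+P^\perp_\cD r+o(1)
\end{equation}
in the norm of $\cH$. The first relation gives
$$
o(1)=\norm{LP^\perp_{\cW_N}\one-v_N}^2=L^2D_N^2-2L\Re\jap{\one,v_N}+\norm{v_N}^2.
$$
By Lemma~\ref{lma.v}, this is \eqref{eq:DN}. By Pythagoras' theorem and \eqref{eq:final},
$$
L^2(d_N^2-D_N^2)=\norm{LP^\perp_{\cV_N}\one-LP^\perp_{\cW_N}\one}^2\to\norm{P^\perp_\cD r}^2=\kappa,
$$
and \eqref{eq:dN} follows.
\end{proof}

It remains to justify Example~\ref{ex.BCF}. By Lemma~\ref{lma.split} and \eqref{eq:final},
$$
L(g_N-P^\perp_{\cV_N}\one)=p-\Delta_Nq(L)+o(1).
$$
By the Riemann--Lebesgue lemma and the compactness in Lemma~\ref{lma.series}, the right hand side tends weakly to $p$. The squared norm of the left hand side is $L^2(\norm{g_N}^2-d_N^2)$, and so we get \eqref{eq:excess}. The jump at $m$ is a bounded functional on $\cD$, and on $\sum b_ne_n$ it takes the value $-\sum_{n\mid m}b_n$. Applying this functional and using M\"obius inversion, we get \eqref{eq:coef}.

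\end{document}
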